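\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ka}{\kappa}
\begin{document}

\title{Long-Lived Chaos in Fractional Standard Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations indicate that fractional maps are chaotic when the non-linearity parameter $K$ is large. This paper proves a quantitative form of that observation for the Caputo and Riemann-Liouville Standard Maps, for every non-integer order $\alpha$ and every sufficiently large $K$. For most initial conditions the finite-time Lyapunov exponent stays near $\ln(K/(2\Gamma(\alpha)))$ for longer than any power of $K$. The initial conditions which remain chaotic forever have Hausdorff dimension at least $1-K^{-A}$, for any fixed $A$. For rational non-integer orders, and for almost all orders, the random phase approximation is exact to all orders in $1/K$ once a small set of initial conditions is removed. Memory is the cause: it randomizes a trajectory during its passages near the critical points of the map. The result on the Lyapunov exponent is shown to be false for $\alpha=1$.
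\end{abstract}

\section{Introduction}
\label{I}

Power-law memory appears in models of viscoelastic and dielectric media, biological tissues, and neural adaptation (see \cite{Ed} and references therein). When a system of this kind is kicked periodically, its fractional differential equation reduces to a map in which the next state depends on all earlier states \cite{TZ,ET,EdU}. Such maps form $\alpha$-families ($\alpha$-FM), with a memory parameter $\alpha$ and a non-linearity parameter $K$.

Edelman \cite{Ed} summarized simulations of the Standard and Logistic $\alpha$-FMs with $0<\alpha\le2$ in $\alpha$--$K$ diagrams. As $K$ increases one finds sinks, then cascades of bifurcations, and finally an area of chaos. Later analytical work concerns mainly stability of fixed points \cite{CGN} and equations for asymptotic cycles and their bifurcations \cite{EdC,EHS,EdR}. In the area of chaos, Lyapunov exponents of fractional maps have been computed numerically \cite{WB}, and transport has been studied by simulations and approximate calculations \cite{MB1,MB2}. We know of no published proof that a fractional Standard Map is chaotic on a large set of initial conditions.

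The obstacle is familiar from the regular Standard Map, $\alpha=2$. Each kick stretches perturbations by about $K|\cos x_n|$, which suggests Chirikov's exponent $\ln(K/2)$ \cite{Ch}. But a passage near $\cos x=0$ can undo the accumulated stretching. Blumenthal, De Simoi, and Zhang \cite{BDZ}, whose work is the closest to ours in method, follow expanding curves with a loss of mass $O(K^{-3/4})$ per step and obtain a central limit theorem for $n=o(K^{1/4})$ steps. For $\alpha=2$ one also knows that the chaotic set has full dimension for generic large $K$ \cite{Go} and that the exponent is positive in the presence of very small noise \cite{BXY}. Recent preprints establish positive metric entropy for all large $K$ \cite{OA,Sl}. All these results concern an area preserving map. A fractional map has an infinite-dimensional state and no known invariant volume.

We show that memory can do the work of noise. After a bounded initial time, the loss of mass per step is smaller than every power of $1/K$, and no large values of $K$ have to be excluded. Sec.~\ref{FM} introduces the maps and Sec.~\ref{FC} states the results. The proofs occupy Secs.~\ref{RT}--\ref{RC}, and the Conclusion discusses what remains open.

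\section{Fractional Maps}
\label{FM}

\subsection{Universal Fractional Map}

The Caputo Universal $\alpha$-FM \cite{Ed,EdU} is
\be
x_n=\sum_{k=0}^{\lceil\alpha\rceil-1}\frac{x_0^{(k)}}{k!}n^k-\frac1{\Gamma(\alpha)}\sum_{k=0}^{n-1}(n-k)^{\alpha-1}G_K(x_k).
\ee
In the Riemann-Liouville Universal $\alpha$-FM, $\alpha>1$, one has $x_0=0$ and the first sum is replaced by $\sum_{k=1}^{\lceil\alpha\rceil-1}c_kn^{\alpha-k}/\Gamma(\alpha-k+1)$.

\subsection{Standard Fractional Maps}

The Standard $\alpha$-FMs have $G_K(x)=K\sin x$. We write them on the real line as
\be
x_n=q_n+v_nx_0-\ka\sum_{k=0}^{n-1}u_{n-1-k}\sin x_k .
\label{map}
\ee
Here $q_0=0$, $u_0=v_0=1$, the real sequences $u_n$ and $v_n$ are fixed and grow at most polynomially, and the other $q_n\in\R$ are arbitrary.
\begin{itemize}
\item The Caputo map has $u_n=(n+1)^{\alpha-1}$, $v_n=1$, and $\ka=K/\Gamma(\alpha)$.
\item The Riemann-Liouville map takes this form when $x_{n+1}$ is renamed $x_n$. It has the same $u_n$ and $\ka$, and $v_n=u_n$. Varying $x_0$ means varying the initial momentum $c_1$.
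\item The fractional difference map with $0<\alpha<1$ (see \cite{EdR}) has $u_n=\binom{n+\alpha-1}{n}$, $v_n=1$, and $\ka=K$.
\end{itemize}

\subsection{The Memory Kernel}

Our main hypothesis is:
\begin{itemize}
\item[(M)] The function $u(z)=\sum u_nz^n$ is not rational.
\end{itemize}
It holds in all three cases when $\alpha$ is not an integer. In the third case $u(z)=(1-z)^{-\alpha}$. In the first two, rationality would give a non-trivial recurrence $\sum_ja_j(n+j)^{\alpha-1}=0$ for large $n$. Expansion in $1/n$ then gives $\binom{\alpha-1}{r}\sum_ja_jj^r=0$ for all $r\ge0$, which forces all $a_j=0$.

For $\xi=(\xi_0,\dots,\xi_{\ell-1})\in\R^\ell$, with maximum norm $|\xi|$, define linear forms $\beta_p(\xi)$ recursively by
\be
\sum_{j=0}^p\beta_ju_{p-j}=\sum_{i=0}^{\ell-1}\xi_iu_{p+i+1},\qquad p\ge0.
\label{beta}
\ee
The results on random phases also need a Diophantine condition:
\begin{itemize}
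\item[(D)] For each $\ell$ there are $J$, $c>0$, and $\sigma\ge1$ such that $\max_{p<J}{\rm dist}(\beta_p(\xi),\Z)\ge c|\xi|^{-\sigma}$ for all $\xi\in\Z^\ell\setminus\{0\}$.
\end{itemize}

\begin{lemma}
\label{ker}
(a) Assume (M). For any $\ell,N$ there are $J$ and $c>0$ such that, for each $\xi\in\R^\ell$, at least $N$ indices $1\le p<J$ satisfy $|\beta_p(\xi)|\ge c|\xi|$.

(b) The kernel $u_n=(n+1)^{\alpha-1}$ satisfies (D) for almost every $\alpha$ and for every rational non-integer $\alpha$.
\end{lemma}

\begin{proof}
(a) By Eq.~(\ref{beta}), $u(z)\bigl(\sum\xi_iz^{-i-1}-\sum\beta_pz^p\bigr)$ is a Laurent polynomial. If $\xi\ne0$ and only finitely many $\beta_p$ were non-zero, $u$ would be rational. So infinitely many are non-zero, and compactness of the unit sphere gives the claim.

(b) We have $\beta_0=\sum\xi_i(i+2)^{\alpha-1}$. By \cite{KM}, if $1,f_1,\dots,f_\ell$ are linearly independent real analytic functions and $\sigma>\ell$, then almost every $\alpha$ satisfies ${\rm dist}(\xi\cdot f(\alpha),\Z)\ge c(\alpha)|\xi|^{-\sigma}$ for all integer $\xi\ne0$. This gives the first assertion.

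Let $\alpha$ be rational and non-integer, and let $\xi\in\Z^\ell\setminus\{0\}$. If $\beta_0,\dots,\beta_{J-1}$ are all integers, Eq.~(\ref{beta}) shows that $u_0,\dots,u_J$ span a space of dimension at most $\ell$ over $\mathbb Q$. This is impossible for a large $J=J(\ell)$, because the numbers $p^{\alpha-1}$, $p$ prime, are linearly independent over $\mathbb Q$ \cite{Be}. Hence some $\beta_p$ differs from the nearest integer by a non-zero element of a fixed number field. This element has a bounded denominator and conjugates of size $O(|\xi|)$. Taking its norm gives (D).
\end{proof}

\section{Fractional Chaos}
\label{FC}

Let $\PP$ and $\EE$ denote probability and expectation for $x_0$ uniform in $\Omega=[-\pi/2,3\pi/2]$. We measure sensitivity to the initial condition by
\be
D_n=\frac{\partial x_n}{\partial x_0},\qquad S_n=\max_{k\le n}|D_k|,\qquad \lambda_n=\frac1n\ln S_n .
\ee
In the following theorems $A$ is any positive integer and $\ka\ge\ka_0$. The constants $\ka_0$ and $C$ depend on $A$, $u$, and $v$ (and on $r$ in Theorem~\ref{T3}), but not on the sequence $q_n$.

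\begin{theorem}
\label{T1}
Assume (M) and put $R=15(A+1)$. With probability at least $1-C\ka^{-1/50}$,
\be
S_n\ge\ka^{3(n-R)/4}
\label{grow}
\ee
holds for all $n\le\ka^A$. Moreover, for $1\le n\le\ka^A$,
\be
\EE\,\bigl|\lambda_n-\ln(\ka/2)\bigr|\le C\bigl(n^{-1/2}+\ka^{-1/100}\ln\ka\bigr).
\label{chir}
\ee
\end{theorem}

\begin{theorem}
\label{T2}
Assume (M). The set of $x_0\in\Omega$ for which Eq.~(\ref{grow}) holds for all $n\ge0$ has Hausdorff dimension at least $1-\ka^{-A}$. On this set $\liminf\lambda_n\ge\frac34\ln\ka$.
\end{theorem}

\begin{theorem}
\label{T3}
Assume (M) and (D), and fix $r$. There are $N_1$, independent of $\ka$, and a set $G$ with $\PP(G)\ge1-C\ka^{-1/50}$ such that
\be
\Bigl|\EE\Bigl[\exp\Bigl(i\sum_{j=1}^r\nu_jx_{n_j}\Bigr)\Bigm|G\Bigr]\Bigr|\le C\ka^{-A}
\ee
whenever $N_1\le n_1<\dots<n_r\le\ka^A$, $\nu\in\Z^r$, and $0<|\nu|\le\ka^A$.
\end{theorem}

Thus even consecutive angles behave as independent uniform variables. For example, the momentum of the Riemann-Liouville map with $1<\alpha<2$ obeys $p_{n+1}=p_n-K\sin x_n$. Theorem~\ref{T3}, used with $3A+2$ in place of $A$, gives
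\[
\EE\bigl[(p_{n'}-p_n)^2\bigm|G\bigr]=\tfrac12K^2(n'-n)+O(K^{-A}),\qquad N_1<n<n'\le\ka^A .
\]
The oscillating corrections of relative size $K^{-1/2}$ found for $\alpha=2$ by Rechester and White \cite{RW} are absent.

\begin{corollary}
\label{cor}
Let $u_n=(n+1)^{\alpha-1}$ satisfy (D), with non-integer $\alpha>1/2$. Let $\ka\to\infty$ and $n\to\infty$ with $n\le\ka^A$. Then the finite-dimensional distributions of
\[
\frac{\sqrt2}{\ka\,n^{\alpha-1/2}}\bigl(x_{\lfloor nt\rfloor}-q_{\lfloor nt\rfloor}-v_{\lfloor nt\rfloor}x_0\bigr)
\]
converge to those of the Riemann-Liouville fractional Brownian motion $\int_0^t(t-s)^{\alpha-1}d\mathcal W_s$, where $\mathcal W$ is a Wiener process.
\end{corollary}

Hypothesis (M) cannot be dropped.

\begin{proposition}
\label{one}
Let $\alpha=1$ and $K=\sqrt{1+4\pi^2j^2}$ with a large integer $j$. For $n=\lfloor K^5\rfloor$ one has $\lambda_n\le CK^{-1}\ln K$ with probability at least $1-C/K$.
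\end{proposition}

\begin{proof}
The map is $f(x)=x-K\sin x$ on the circle. Its critical points $\pm\arccos(1/K)$ are fixed. Let $d_n$ be $K$ times the distance from $x_n$ to them. Since $|f''|\le K$, we have $d_{n+1}\le d_n^2/2$ and $|f'(x_n)|\le d_n$. So the sets $U_n=\{d_n>3/2\}$ decrease, and each point belongs to at most two of the sets $V_n=\{1\le d_n\le3/2\}$.

Each component of $\{d_n>0\}$ is mapped by $f^n$ diffeomorphically onto an arc between the critical points. The Schwarzian derivative of $f$ has the sign of $K\cos x-K^2-\frac12K^2\sin^2x<0$. The real Koebe principle \cite[Ch.~IV]{MS} bounds the distortion by $(1+1/\epsilon)^2$ when the image has relative space $\epsilon$ on both sides. The distortion on $\{d_n\ge1\}$ is therefore $O(K^2)$, and $\PP(V_n)\ge cK^{-3}\PP(U_n)$. Summation gives $n\PP(U_n)\le CK^3$. Take $m=\lfloor K^4\rfloor$. Outside $U_m$ we have $S_n\le2(K+1)^m$ for all $n$.
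\end{proof}

\section{Regular Times and Critical Passages}
\label{RT}

From now on we assume (M) and put $\delta=\ka^{-1/50}$. Constants may depend on the fixed integers $A,B,J,\ell,M,R,\dots$, and $\ka$ is taken large after these are chosen. Constants never depend on $\ka$, on $q_n$, or on the time elapsed since $n=0$.

For every $m$, Eq.~(\ref{map}) can be restarted in the form
\be
x_{m+i}=F_i^m-\ka\sum_{j=0}^{i-1}u_{i-1-j}\sin x_{m+j},\qquad
F_i^m=q_{m+i}+v_{m+i}x_0-\ka\sum_{k<m}u_{m+i-1-k}\sin x_k .
\label{restart}
\ee
The sequence $F^m$ is the memory of the past, and $F_0^m=x_m$. All these quantities are entire functions of $x_0$.

The next definition adapts Dolgopyat's standard pairs (see \cite{BDZ}) and Alves' hyperbolic times \cite{Al}. A \emph{cell} is an interval $I=[o-\pi/2,o+\pi/2]$ with $o\in\pi\Z$. A \emph{chart of order $m$} is a holomorphic function $\phi$ on $|t-o|<4$, real on the real axis, such that
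\be
x_m(\phi(t))=t,\qquad\Bigl|\frac{d}{dt}x_{m-j}(\phi(t))\Bigr|\le\ka^{-3j/4},\quad0\le j\le m.
\label{chart}
\ee
The interval $P=\phi(I)$ is a \emph{piece of order $m$}, and $m$ is a \emph{regular time} for its points. Time $0$ is always regular. Distinct pieces of one order have disjoint interiors, since these are components of the preimages of open cells. As $\phi$ is univalent, the Koebe distortion theorem gives $|\phi'(t)|\asymp|P|$ for $|t-o|\le3$. In particular $|D_m|\asymp1/|P|$ on $P$.

On any chart of order $m$,
\be
|dF_i^m/dt|\le C_i .
\label{Fb}
\ee
Indeed, $F_i^m-u_ix_m$ does not contain $\sin x_{m-1}$. The term with $\sin x_{m-j}$, $j\ge2$, has a derivative bounded by $\ka^{1-3j/4}$ times a polynomial in $j$. The term with $x_0$ has a derivative bounded by $\ka^{-3m/4}$ times a polynomial in $m$. Eqs.~(\ref{restart}) and (\ref{Fb}) give $D_{m+i}/D_m=O(\ka^i)$ at real points of the chart.

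\begin{lemma}
\label{hyp}
Fix $\ell$. Suppose that $m$ is regular for $x_0$, that $m<n\le m+\ell$, and that $|D_k|\le\ka^{-4(n-k)/5}|D_n|$ for $m\le k\le n$. Then $n$ is regular for $x_0$.
\end{lemma}

\begin{proof}
Put $\epsilon_k=\ka^{-4(n-k)/5}$. In the chart of order $m$ take $t=x_m+\zeta D_m/D_n$ with $|\zeta|\le20$, and write the resulting trajectory as $x_k+\zeta D_k/D_n+e_k(\zeta)$. Then $e_m=0$. If $|e_j|\le\epsilon_j^2$ for $m\le j<k$, Taylor's formula in Eq.~(\ref{restart}) gives
\[
|e_k|\le C\epsilon_m^2+C\ka\sum_{m\le j<k}\epsilon_j^2\le C\ka^{-3/5}\epsilon_k^2 .
\]
By induction this holds up to $k=n$. So the new position at time $n$ is $t'=x_n+\zeta+O(\ka^{-3/5})$. This function of $\zeta$ has a holomorphic inverse on $|t'-x_n|<6$, which contains the disk required for a chart. Cauchy's estimate bounds the $t'$-derivative of the position at time $k$ by $C\epsilon_k\le\ka^{-3(n-k)/4}$ for $m\le k<n$. For $k<m$ use Eq.~(\ref{chart}) and the chain rule.
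\end{proof}

At a regular time
\be
D_{m+1}/D_m=-\ka\cos x_m+O(1).
\label{step}
\ee
By Lemma~\ref{hyp}, if $m$ is regular and $|\cos x_m|\ge\delta$, then $m+1$ is regular. A regular time with $|\cos x_m|\le2\delta$ will be called a \emph{passage}.

\begin{lemma}
\label{pass}
Let $P$ be a piece of order $m$. The pieces of any given order greater than $m$ which meet $P$ have total length at most $C|P|$. If $m\le m_1<\dots<m_B$, the set $Z$ of points of $P$ for which all $m_i$ are passages is covered by intervals of total length at most $(C\delta)^B|P|$. If $m_B-m\le\ell$ with $\ell$ fixed, each of these intervals can be taken longer than $\ka^{-\ell-1}|P|$.
\end{lemma}

\begin{proof}
On a piece of order greater than $m$, $x_m$ varies by at most $\pi\ka^{-3/4}<\delta$. If this piece meets $P$, it therefore lies in the chart of $P$, within $\delta$ of the common point in the coordinate $t$. The first claim follows from disjointness and bounded distortion.

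Let $\mathcal P_i$ consist of the pieces of order $m_i$ which meet $Z$ (take $\mathcal P_1=\{P\}$ if $m_1=m$). By the same argument each member of $\mathcal P_{i+1}$ lies in the chart of a member of $\mathcal P_i$, within $4\delta$ of an end of the cell. So the total length is multiplied by at most $C\delta$ from $\mathcal P_i$ to $\mathcal P_{i+1}$. Finally, $Z$ is covered by two intervals of length $C\delta|Q|$ for each $Q\in\mathcal P_B$, and $|Q|\ge c\ka^{-\ell}|P|$ if $m_B-m\le\ell$.
\end{proof}

\section{Randomization by Memory}
\label{RM}

This section shows that a bounded number of steps without passages spreads the memory evenly, at any resolution polynomial in $1/\ka$. Let $\chi(x)=\chi_0(\delta^{-2}\cos^2x)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[4,\infty)$. On a piece $P$ of order $m$ consider the weight
\be
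W=h(x_m)\prod_{j=0}^{J-1}\chi(x_{m+j}),
\label{W}
\ee
where $h$ and each of its derivatives are bounded on the cell independently of $\ka$. Constants may depend on these bounds. For $\xi\in\Z^\ell$ put
\[
\widehat W(\xi)=\frac1{|P|}\int_PW\exp\Bigl(i\sum_{k=0}^{\ell-1}\xi_kF_k^{m+J+1}\Bigr)dx_0 .
\]

\begin{lemma}
\label{key}
For any $\ell,M,B$ there is $J$ such that
\be
|\widehat W(\xi)|\le C\min(|\xi|,\ka^{1/4})^{-B}\qquad\text{for }0<|\xi|\le\ka^M.
\label{four}
\ee
Under (D), $J$ can be chosen so that $|\widehat W(\xi)|\le C\ka^{-B}$ in the same range.
\end{lemma}

\begin{proof}
Choose an odd $r\ge10M$, put $\gamma=2^{1-r}/(r-1)$, and choose $N\ge4B/\gamma$. Take $J$ at least as large as in Lemma~\ref{ker}(a). For each $\xi$ there is then a set $\mathcal J\subset\{1,\dots,J-1\}$ of $N$ indices with $|\beta_{J-j}|\ge c|\xi|$.

\emph{Step 1: the phase.} Write $y_j=x_{m+j}$ and $s_j=\sin y_j$, and regard $F_j=F_j^m$ as a function of $y_0$. Then
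\be
y_j=F_j(y_0)-\ka\sum_{i<j}u_{j-1-i}s_i,\qquad1\le j\le J,
\label{ys}
\ee
and $F_k^{m+J+1}=F_{J+1+k}-\ka\sum_{j\le J}u_{J+k-j}s_j$. Multiply Eq.~(\ref{ys}) by $\beta_{J-j}$, sum over $j$, and use Eq.~(\ref{beta}). This gives
\be
\sum_k\xi_kF_k^{m+J+1}=\sum_{j=1}^J\beta_{J-j}y_j+H(y_0)-\ka s_J\sum_k\xi_ku_k,
\label{phase}
\ee
where $H=\sum\xi_kF_{J+1+k}-\sum\beta_{J-j}F_j$. By Eq.~(\ref{Fb}), $|H'|\le C|\xi|$.

\emph{Step 2: reduction to a lattice sum.} Fix the signs of $\cos y_j$, $j<J$. Then $y_0=g_0(s_0)$ and $y_j=g_j(s_j)+2\pi k_j$ for $0<j<J$, where the $g_j$ are branches of $\arcsin$ and $k_j\in\Z$. Write also $y_J=\theta+2\pi k_J$ with $\theta\in[0,2\pi)$.

In each variable $s_j$, $j<J$, insert a smooth Whitney partition of unity of $(-1,1)$. Its members are supported in intervals $|s-s^*|\le\rho$ with $\rho=(1-|s^*|)/8$, and their $p$th derivatives are $O(\rho^{-p})$. There are boundedly many of them for each dyadic range of $\rho$, and only $\rho\ge c\delta^2$ occurs on the support of $\chi$. Fix one member for each $j$, and put $z_j=(s_j-s_j^*)/\rho_j$ and $G_j(z_j)=g_j(s_j)$. The functions $G_j$ are holomorphic for $|z_j|\le4$, and there $|\cos G_j|\asymp\rho_j^{1/2}$. For real $z_j$ in this range,
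\be
|G_j^{(r)}(z_j)|\ge c\rho_j^{1/2}.
\label{arc}
\ee
Indeed, for odd $r$ the function $\arcsin^{(r)}s$ is a series in $s^{2p}$ with positive coefficients of order $(p+1)^{r-3/2}$, so it is comparable to $(1-s^2)^{1/2-r}$.

Let $U$ be the unit lower triangular $J\times J$ matrix in Eq.~(\ref{ys}), and let $\Lambda=\ka^{-1}{\rm diag}(\rho_j)^{-1}U^{-1}$. Its norm is $O(\epsilon)$, where $\epsilon=1/(\ka\delta^2)=\ka^{-24/25}$. After multiplication by $\Lambda$, Eq.~(\ref{ys}) becomes
\[
z+e(z)=w,\qquad w=w^*-\Lambda\bigl(2\pi k+(0,\dots,0,\theta)\bigr).
\]
Here $w^*$ is constant, and $e$ collects the variations of the functions $g_j$ and $F_j$ from their values at $z=0$. Thus $e$ is holomorphic and $O(\epsilon)$ on the polydisk of radius $4$. By the contraction principle the solution $z=Z(w)=w+O(\epsilon)$ is holomorphic on the polydisk of radius $3$. The points of $P$ with the chosen signs and with $z\in[-1,1]^J$ correspond bijectively to the pairs $(\theta,k)$ with $Z(w)\in[-1,1]^J$. For fixed $\theta$, $w$ runs over a translate $\mathcal L_\theta$ of the lattice $\mathcal L=2\pi\Lambda\Z^J$. This lattice has covolume $V=(2\pi/\ka)^J/\prod\rho_j$ and a fundamental domain of diameter $O(\epsilon)$.

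Differentiating Eq.~(\ref{ys}) expresses $dy_J/dy_0$ as a holomorphic function of $z$, equal to $(1+O(1/(\ka\delta)))\prod_{j<J}(-\ka\cos G_j)$. Hence $|dx_0/d\theta|$ equals $|P|\,V\prod\rho_j^{1/2}$ times a bounded holomorphic function. The chosen term of $\widehat W(\xi)$ is therefore at most
\be
C\prod_{j<J}\rho_j^{1/2}\ \sup_\theta\Bigl|V\sum_{w\in\mathcal L_\theta}a(w)e^{i\Phi(w)}\Bigr|,
\label{lat}
\ee
where $a$ is supported in $[-2,2]^J$ and has bounded derivatives of every order. (A factor $\chi$ is non-constant only when $\rho_j\asymp\delta^2$.) By Eq.~(\ref{phase}),
\be
\Phi(w)=L(w)+H(G_0(w_0))+\sum_{j=1}^{J-1}\beta_{J-j}G_j(w_j)+E(w).
\label{Phi}
\ee
The function $L=2\pi\sum_{j=1}^J\beta_{J-j}k_j+{\rm const}(\theta)$ is affine in $w$. The remainder $E$ comes from replacing $Z(w)$ by $w$, and all its derivatives on $[-2,2]^J$ are $O(\epsilon|\xi|)$ by Cauchy's estimate.

\emph{Step 3: differencing.} We use the method of Weyl and van der Corput (see \cite{GK}). Put
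\[
X=\min(|\xi|,\ka^{1/4}),\qquad\eta=(X/|\xi|)^{1/r}\in[\ka^{-1/10},1].
\]
Split $a$ smoothly into $O(\eta^{-J})$ functions supported in cubes of side $\eta$. Let $f$ be one of them multiplied by $e^{i\Phi}$, and put $\langle f\rangle=V\eta^{-J}\sum_{\mathcal L_\theta}f$. The set $\mathcal H=\mathcal L\cap[-\eta,\eta]^J$ has $\asymp\eta^J/V$ elements, and
\[
|\langle f\rangle|^2=V\eta^{-J}\sum_{l\in\mathcal H}\langle f(\cdot+l)\bar f\rangle .
\]
Applying this $r-1$ times, with Jensen's inequality, gives
\be
|\langle f\rangle|^{2^{r-1}}\le C\mathop{\rm average}_{l_1,\dots,l_{r-1}\in\mathcal H}|\langle a_le^{i\Psi_l}\rangle|,\qquad\Psi_l=\Delta_{l_1}\cdots\Delta_{l_{r-1}}\Phi,
\label{weyl}
\ee
where $\Delta_l\Phi=\Phi(\cdot+l)-\Phi$ and $a_l$ is the corresponding product of shifted amplitudes.

In the variable $\zeta=w/\eta$, the function $a_l$ is supported in a unit cube and has bounded derivatives. On its support all derivatives of $\Psi_l$ of positive order are $O(|\xi|\eta^r)=O(X)$. The lattice dual to $\mathcal L/\eta$ has separation at least $c\eta/\epsilon\ge\ka^{1/2}\ge X^2$. Poisson summation and integration by parts therefore give, for every $p$,
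\[
\langle a_le^{i\Psi_l}\rangle=\int a_le^{i\Psi_l}d\zeta+O(\ka^{-p}).
\]

For $j\in\mathcal J$, Eqs.~(\ref{arc}) and (\ref{Phi}) and the mean value theorem give
\[
|\partial\Psi_l/\partial\zeta_j|\ge cX\rho_j^{1/2}\prod_{i=1}^{r-1}|l_{ij}/\eta|-C\epsilon X .
\]
Put $\mu_j=(X^{-1/4}\rho_j^{-1/2})^{1/(r-1)}$. Suppose that some $j\in\mathcal J$ has $|l_{ij}|\ge\eta\mu_j$ for all $i$. Then this derivative is at least $cX^{3/4}$ in absolute value. Each integration by parts in $\zeta_j$ gains a factor $O(X^{-1/2})$, so the integral is $O(X^{-p})$ for every $p$.

In the remaining tuples, each $j\in\mathcal J$ has an $i$ with $|l_{ij}|<\eta\mu_j$. A box with all sides at least $\epsilon$ contains $O({\rm volume}/V)$ points of $\mathcal L$, and $\eta\mu_j\ge\epsilon$. So these tuples form a fraction at most $C\prod_{\mathcal J}\mu_j$ of all tuples. Since $\prod_{\mathcal J}\mu_j\ge X^{-N}$, Eq.~(\ref{weyl}) yields
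\[
|\langle f\rangle|\le CX^{-N\gamma/4}\prod_{j\in\mathcal J}\rho_j^{-\gamma/2}.
\]
Summing over the cubes gives the same bound for the supremum in Eq.~(\ref{lat}). The sum over the Whitney partitions converges because $\gamma<1$. This proves Eq.~(\ref{four}).

\emph{Step 4: low frequencies under (D).} For $|\xi|\ge\ka^{1/(4\sigma)}$ use Eq.~(\ref{four}) with $B$ replaced by $4\sigma B$. For smaller $\xi$, take $J$ at least as large as in (D) and apply Poisson summation directly in Eq.~(\ref{lat}). The vector $(\beta_{J-j})_{j=1}^J$ is at distance at least $c\ka^{-1/4}$ from $\Z^J$. Hence, after $L$ is included, all frequencies in the variable $w$ have length at least $c\ka^{-1/4}/\epsilon\ge\ka^{1/2}$, and they are separated by at least $c/\epsilon$. The derivatives of $\Phi-L$ are $O(\ka^{1/4})$. Integration by parts gives $O(\ka^{-p})$ for every $p$.
\end{proof}

Let $\T=\R/2\pi\Z$, and consider the block of angles $Y=(x_{m+J+1},\dots,x_{m+J+\ell})\in\T^\ell$.

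\begin{lemma}
\label{block}
For any $\ell,M,B$ there is $J$ with the following properties.

(a) Take $h=1$. For any measurable $\mathcal B\subset\T^\ell$, the integral of $W$ over those points of $P$ for which the $\ka^{-M}$-neighborhood of $Y$ lies in $\mathcal B$ is at most $C|\mathcal B|\,|P|$.

(b) Assume (D). If a function $\psi$ on $\T^\ell$ has mean zero and its derivatives of each order $p\ge0$ are $O(\ka^{Mp})$, then $|\int_PW\psi(Y)\,dx_0|\le C\ka^{-B}|P|$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{restart}), $Y$ is the image of $F=(F_k^{m+J+1})_{k<\ell}\in\T^\ell$ under a triangular volume preserving diffeomorphism whose $p$th derivatives are $O(\ka^{\ell p})$. Put $L=\lceil\ka^{M+\ell+1}\rceil$.

(a) Divide the $F$-torus into $L^\ell$ equal cubes. The indicator of a cube is majorized by a multiple of a product of Fej\'er kernels, with frequencies $|\xi|\le L$ and coefficients $O(L^{-\ell})$. Lemma~\ref{key}, with sufficiently large parameters, gives $\sum_{|\xi|\le L}|\widehat W(\xi)|\le C$. So each cube carries weight at most $CL^{-\ell}|P|$. A cube which contains one of the points in question is mapped into $\mathcal B$, and there are at most $C|\mathcal B|L^\ell$ such cubes.

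(b) Expand $\psi(Y(F))$ in a Fourier series in $F$. The constant term vanishes, and the coefficients with $|\xi|>L$ have absolute sum $O(\ka^{-p})$ for every $p$. Apply the last assertion of Lemma~\ref{key} to the remaining $O(L^\ell)$ terms.
\end{proof}

\section{Recovery after Critical Passages}
\label{RC}

\subsection{The Escape Rate}

Fix a positive integer $R$. Define the \emph{lifetime} $\tau(x_0)$ as the first regular time $n$ such that none of $n+1,\dots,n+R$ is regular, with $\tau=\infty$ if there is no such time. Any $R$ consecutive times in $[0,\tau]$ include a regular one. A finite lifetime is a passage.

\begin{proposition}
\label{rec}
There are integers $N$ and $N'\ge N+R$, independent of $\ka$, with the following property. If $P$ is a piece of order $m$ and $m+N\le n<m+N+R$, then the $\ka^{-N'}|P|$-neighborhood of $P\cap\{\tau=n\}$ has measure at most $C\ka^{-R/15}|P|$.
\end{proposition}

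\begin{proof}
\emph{Step 1: windows.} We construct $4R$ windows $[t_i,t_{i-1})$, going backward from $t_0=n$. Given $t_{i-1}$, put $\ell_i=n+R-t_{i-1}$. Let $J_i$ be given by Lemma~\ref{block}(a) for blocks of length $3\ell_i$ and $M=2\ell_i+1$. Window $i$ consists, in order, of $R$ times, then $J_i+1$ times, then $2\ell_i$ times. These lengths do not depend on $n$ or $\ka$. Let $N$ be their sum, and choose $N'>N+2R+2\max\ell_i+1$.

By Lemma~\ref{pass}, the points with a passage in every window, together with their $\ka^{-N'}|P|$-neighborhood, have measure at most $C\delta^{4R}|P|\le C\ka^{-R/15}|P|$.

It remains to consider, for a fixed $i$, the points with $\tau=n$ and no passage in window $i$. One of the first $R$ times of this window is regular. Hence all times from $m'=t_i+R$ to $n'=t_{i-1}$ are regular, and $|\cos x_k|>2\delta$ for $m'\le k<n'$. Write $\ell=\ell_i$ and $y_k=x_{n'+k}$. For a piece of order $m'$, the block in Lemma~\ref{block} is $y=(y_{-2\ell},\dots,y_{\ell-1})$.

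\emph{Step 2: the block determines the stretching.} Put $f_j^k=D_{n'+k}^{-1}\,\partial F_j^{n'+k}/\partial x_0$ for $-2\ell\le k\le0$, and $d_k=D_{n'+k}/D_{n'}$ for $0\le k\le\ell$. Eq.~(\ref{restart}) gives
\be
f_j^{k+1}=u_j+\frac{f_{j+1}^k-u_jf_1^k}{f_1^k-\ka\cos y_k},\qquad
d_k=f_k^0-\ka\sum_{j=0}^{k-1}u_{k-1-j}\,d_j\cos y_j .
\label{tang}
\ee
Only the $f_j^k$ with $j\le\ell-k$ are needed, and they are bounded by Eq.~(\ref{Fb}).

For any $\tilde y\in\T^{3\ell}$ with $|\cos\tilde y_k|\ge\delta$ for $k<0$, define $\tilde f_j^k$ and $\tilde d_k$ by the same recursions, starting from $\tilde f_j^{-2\ell}=u_j$. The first recursion keeps its values bounded. Its Lipschitz constants are $O(1/(\ka\delta))$ in $f$ and $O(1)$ in the angle. Consequently, if $|\tilde y-y|\le\ka^{-2\ell}$, then
\[
|\tilde d_k-d_k|\le C\ka^\ell\bigl((\ka\delta)^{-2\ell}+\ka^{-2\ell}\bigr)\le\tfrac12,\qquad0\le k\le\ell .
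\]

Let $k\in[0,\ell]$ maximize $|d_k|\ka^{-4k/5}$. Then $|d_k|\ge1$, and $n'+k$ is regular by Lemma~\ref{hyp}. Since $\tau=n$ and $n'+\ell=n+R$, we must have $k\le\ell-R$. So every $\tilde y$ within $\ka^{-2\ell}$ of $y$ belongs to the set $\mathcal B$ on which
\be
\tilde d_k\ne0\quad\text{and}\quad|\tilde d_\ell|\le3\ka^{4(\ell-k)/5}|\tilde d_k|\qquad\text{for some }0\le k\le\ell-R .
\label{bad}
\ee
This set does not depend on the trajectory or on the piece.

\emph{Step 3: $\mathcal B$ is small.} Fix the $\tilde y_k$ with $k<0$, and let the others be independent and uniform. By Eq.~(\ref{tang}), both $\tilde d_j$ and $\tilde d_{j+1}+\ka\tilde d_j\cos\tilde y_j$ depend only on the angles before $\tilde y_j$. Since $\tilde d_0=1$, almost surely no $\tilde d_j$ vanishes. Also
\[
\sup_{s\in\R}\int_0^{2\pi}|\cos y-s|^{-1/3}dy<\infty .
\]
The conditional mean of $|\tilde d_j/\tilde d_{j+1}|^{1/3}$, given the angles before $\tilde y_j$, is thus at most $C\ka^{-1/3}$. So the mean of $|\tilde d_k/\tilde d_\ell|^{1/3}$ is at most $C\ka^{-(\ell-k)/3}$. Markov's inequality gives
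\[
|\mathcal B|\le C\sum_{k\le\ell-R}\ka^{-(\ell-k)/15}\le C\ka^{-R/15}.
\]

\emph{Step 4: conclusion.} Moving the initial point by at most $\ka^{-N'}|P|$ changes $x_m,\dots,x_{n+R}$ by at most $C\ka^{N+2R-N'}\le\ka^{-2\ell-1}$. The moved point stays in the same piece of order $m'$ and has $W\ge1/2$. The $\ka^{-2\ell-1}$-neighborhood of its block lies in $\mathcal B$. Apply Lemma~\ref{block}(a) to each piece of order $m'$ which meets $P$. By Lemma~\ref{pass} these have total length at most $C|P|$.
\end{proof}

If $\tau=n\ge N$, there is a regular time $m$ with $n-N-R<m\le n-N$. Summing Proposition~\ref{rec} over the pieces of these orders, and using Lemma~\ref{pass} for $n<N$, we obtain
\be
\PP(\tau<N)\le C\delta,\qquad\PP(\tau=n)\le C\ka^{-R/15}\quad\text{for all }n\ge N .
\label{esc}
\ee

\subsection{The Lyapunov Exponent}

\begin{proof}[Proof of Theorem~\ref{T1}]
With $R=15(A+1)$, Eq.~(\ref{esc}) gives $\PP(\tau\le\ka^A)\le C\delta$. If $\tau\ge n$, there is a regular time $k\in(n-R,n]$, and $|D_k|\ge\ka^{3k/4}$ by Eq.~(\ref{chart}). This proves Eq.~(\ref{grow}).

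Let $\psi(x)=\ln\max(|\cos x|,\delta)$. Its mean is $-\ln2+O(\delta)$. Suppose that $\tau\ge n$. At a regular time $S_k=|D_k|$, so by Eq.~(\ref{step})
\[
\ln(S_{k+1}/S_k)=\ln\ka+\psi(x_k)+O(1/(\ka\delta))
\]
if $k$ is regular and is not a passage. Every other $k<n$ has a passage in $(k-R,k]$, and then the same formula holds with error $O(\ln\ka)$. The expected number of passages before $n$ is at most $Cn\delta$ by Lemma~\ref{pass}. On $\{\tau<n\}$ we use $1\le S_n\le(C\ka)^n$, which follows from Eq.~(\ref{map}) by induction. Altogether, for $n\le\ka^A$,
\be
\EE\Bigl|\lambda_n-\ln\ka-\frac1n\sum_{k<n}\psi(x_k)\Bigr|\le C\delta\ln\ka .
\label{birk}
\ee

Let $\psi_0$ be $\psi$ minus its mean. Each time up to $\ka^A$ is regular with probability at least $1-C\delta$. Bounded distortion therefore gives $\EE\psi_0(x_k)^2\le C$ for $k\le\ka^A$.

Now let $k+2\le l\le\ka^A$, and let $P$ be a piece of order $l-1$ with coordinate $t$. On $P$ the function $\psi_0(x_k)$ varies by $O(\ka^{-3/4}/\delta)$. We also have $\int_P\psi_0(x_l)\,dx_0=O(\delta\ln\ka)|P|$. Indeed, the part $|\cos t|<\delta$ contributes at most this much. On the rest, $|dx_l/dt|\ge\ka\delta/2$, $d^2x_l/dt^2=O(\ka)$, and $\psi_0$ has a bounded primitive, so integration by parts gives $O(|P|/(\ka\delta^2))$. The pieces of order $l-1$ contained in $\Omega$ cover all of it except measure $O(\delta)$. Hence $|\EE\psi_0(x_k)\psi_0(x_l)|\le C\delta\ln^2\ka$, and
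\[
\EE\Bigl(\frac1n\sum_{k<n}\psi_0(x_k)\Bigr)^2\le C\bigl(n^{-1}+\delta\ln^2\ka\bigr).
\]
With Eq.~(\ref{birk}) this proves Eq.~(\ref{chir}).
\end{proof}

\subsection{Dimension of the Chaotic Set}

\begin{proof}[Proof of Theorem~\ref{T2}]
Keep $R=15(A+1)$. It is enough to estimate the dimension of $\{\tau=\infty\}\cap[0,1]$. Put $b=\lceil\ka^{N'+1}\rceil$, and say that a $b$-adic interval $E$ of length $b^{-g}$ has generation $g(E)=g$. We identify points with their digit sequences, which affects only a countable set. Define
\[
Z_g=\{N\le\tau<\infty,\ b^{g+1}\le|D_\tau|<b^{g+2}\},\qquad g\ge1,
\]
and let $Z_0$ contain all other points with $\tau<\infty$. Let $\mathcal F_g$ be the family of intervals of generation $g+3$ which meet $Z_g$.

We claim that, for $g\ge1$, the family $\mathcal F_g$ fills a fraction at most $p=C\ka^{-A-1}$ of each interval $I$ of generation $g$. A point of $Z_g$ lies in a piece $P$ of order $m\in(\tau-N-R,\tau-N]$. Since $1\le|D_\tau/D_m|\le C\ka^{N+R}$, we have $cb^{-g-2}\le|P|\le b^{-g}$. Any point belongs to a bounded number of pieces with lengths in this range, because $|D_k|$ grows by at least $\ka^{3/4}$ from one regular time to the next. Those which meet $I$ therefore have total length at most $C|I|$. As $b^{-g-3}\le\ka^{-N'}|P|$, Proposition~\ref{rec} proves the claim. The same argument, with Lemma~\ref{pass} for $\{\tau<N\}$, shows that $\mathcal F_0$ has total length $O(\delta)$.

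We finish with a weight argument of the kind used for subshifts in \cite{Mi}. Put $\omega=1+8p$. Suppose that the points outside all the $\mathcal F_g$ form a set of dimension less than $1-\log_b\omega$. Then this set has a cover by $b$-adic intervals $E$ with $\sum\omega^{g(E)}|E|\le1/4$. Add these intervals to $\mathcal F_0$, so that now every point is covered. For $I$ of generation $g$ put
\[
w(I)=\sum_{j\le g}\ \sum_{E\in\mathcal F_j,\ E\subset I}\omega^{g(E)-g}\frac{|E|}{|I|}.
\]
Then $w([0,1])\le1/2$. If $w(I)\le1/2$, then $I$ itself belongs to no $\mathcal F_j$, and the average of $w$ over its $b$ children is at most $1/(2\omega)+\omega^3p\le1/2$. So there is an infinite nested chain of intervals, one of each generation, none of which belongs to any $\mathcal F_j$. It defines an uncovered point, a contradiction. Hence the dimension is at least $1-\log_b\omega\ge1-\ka^{-A}$.
\end{proof}

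\subsection{Random Phases}

\begin{proof}[Proof of Theorem~\ref{T3}]
Take $R=30A$, and let $G$ be the set of points of $\Omega$ with no passage before $N$. By Lemma~\ref{pass} and Eq.~(\ref{esc}),
\be
\PP(G)\ge1-C\delta,\qquad\PP(G\cap\{\tau\le\ka^A\})\le C\ka^{-A}.
\label{G}
\ee
The set $G$ is a union of $O(\ka^N)$ intervals, since pieces of order less than $N$ have length at least $c\ka^{-N}$ and each contributes at most two boundary points.

We may assume that $\nu_r\ne0$. Put $n=n_r$ and $B=50A$. Going backward from $n-1$, construct $B+r$ consecutive windows. Each consists, in order, of $R$ times, another $R$ times, $J_i$ times, and one last time. Here $J_i$ is given by Lemma~\ref{block}(b), with $M=A$, for the block of all times after the window up to and including $n$. Choose $N_1$ so that all windows lie after time $2(N+A)$. Keep $B$ windows which contain none of the $n_j$, and number them backward in time. Let $\chi_i$ be the product of $\chi(x_k)$ over the two middle parts of window $i$. We insert into the integral over $G$ the identity
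\be
1=\sum_{i=1}^B\chi_i\prod_{i'<i}(1-\chi_{i'})+\prod_{i=1}^B(1-\chi_i).
\label{unity}
\ee

If $\tau\ge n$ and $\chi_i\ne1$, some time $k$ in the middle parts has $|\cos x_k|\le2\delta$. The last regular time not exceeding $k$ is then a passage in window $i$. By Lemma~\ref{pass} and Eq.~(\ref{G}), the last term of Eq.~(\ref{unity}) contributes $O(\delta^B+\ka^{-A})=O(\ka^{-A})$.

Consider the $i$th term of the sum, and let $m$ be the first time of the third part of window $i$. If $\tau\ge n$ and $\chi_i\ne0$, then $m$ is regular. The pieces of order $m$ which contain a boundary point of $G$ have total length $O(\ka^{N-3m/4})=O(\ka^{-A})$. Up to this error, we may integrate over the pieces of order $m$ contained in $G$.

On such a piece the integrand has the form $W\psi(Y)$ of Lemma~\ref{block}(b). The factor $h$ collects the cutoffs from the second part of the window and the exponentials from times before the window. Its derivatives are bounded by Eq.~(\ref{chart}) and Cauchy's estimate, since $\ka^{-3/4}\le\delta$ and $|\nu|\ka^{-3R/2}\le1$. The factor $\psi$ collects everything after the window. It depends on $x_n$ only through $e^{i\nu_rx_n}$, so it has mean zero. Lemma~\ref{block}(b) completes the proof.
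\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A linear combination of finitely many values of the process has the form $\sum_kc_k\sin x_k$ with $O(n)$ terms. Since $\alpha>1/2$, we have $\max|c_k|\to0$, and the Riemann sums $\frac12\sum c_k^2$ converge to the required variance. Fix $r$ and apply Theorem~\ref{T3} with $Ar+1$ in place of $A$. Conditionally on $G$, the first $r$ moments of $\sum_{k\ge N_1}c_k\sin x_k$ differ by $o(1)$ from those for independent uniform angles, and the latter tend to the Gaussian moments. Let $r\to\infty$ so slowly that these errors, $1-\PP(G)$, and $N_1\max|c_k|$ all tend to zero. The method of moments gives the result.
\end{proof}

\section{Conclusion}
\label{C}

For the Standard $\alpha$-FMs at large $K$, the area of chaos observed in \cite{Ed} now has a rigorous description, which extends to all non-integer orders. Chirikov's formula holds on every polynomial time scale, and permanent chaos occurs on a set whose dimension differs from one by less than any power of $1/K$. For $\alpha=1$, in contrast, there are arbitrarily large $K$ at which sinks capture most trajectories in polynomial time. Apart from polynomial growth, the only property of the memory behind Theorems~\ref{T1} and \ref{T2} is that its kernel satisfies no finite linear recurrence. They therefore apply to many other memory laws as well.

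The threshold $\ka_0$ depends on $\alpha$ and $A$ and has not been made explicit, so the theorems do not locate the border of chaos in the $\alpha$--$K$ diagram. They also do not show that the permanently chaotic set has positive measure, and sinks with extremely small capture rates are not excluded. Whether fractional chaos is an attractor or a very long transient for typical $K$ remains open.

\end{document}
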